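# High-dimensional limits of orbit spaces of compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the closure, in Gromov's pyramid compactification, of the class of all orbit spaces $M/H$, where $M$ is a compact symmetric space of any dimension with $\mathrm{Ric}\ge1$ and $H$ is any closed group of isometries. The limits are exactly the quotients, by a compact group, of a countable product of such symmetric spaces and a Gaussian space of covariance at most one. If $M$ is irreducible, $\mathrm{Ric}=1$ and $\dim M\to\infty$, only the Gaussian factor remains, and its variances lie in $\{1,\frac12,\frac13,\dots\}$. If the groups have no small representations, the Laplace spectrum determines the limit. In particular, all simply connected irreducible compact symmetric spaces of growing rank have the same limit, and they satisfy an asymptotically sharp Gaussian isoperimetric inequality.

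## 1. Introduction

An *mm-space* is a complete separable metric space with a Borel probability measure. Write $X\prec Y$ if there is a measure-preserving 1-Lipschitz map $Y\to X$. Gromov's space $\Pi$ of *pyramids* is a metrizable compactification of the space of mm-spaces with the concentration topology [G, S1]. Limits of spaces are taken in $\Pi$.

Let $\Gamma^m_v$ be $\mathbb R^m$ with the Gaussian measure of covariance $v\,\mathrm{Id}$. Every $\prec$-increasing sequence converges in $\Pi$. This defines $\Gamma^\infty_v$ and infinite $\ell^2$-products. Closed manifolds are connected and carry the Riemannian distance and normalized volume. Orbit spaces carry the distance between orbits and the push-forward measure.

### Previous results

Nakajima and Shioya [NS] proved that if mm-spaces with group actions converge equivariantly to an mm-space, then the quotients converge to the quotient of the limit. They applied this to lens spaces built from ellipsoids, and asked for an extension of their theory to pyramids. Their hypothesis excludes even the round spheres $S^n(\sqrt n)$, whose limit $\Gamma^\infty_1$ is not an mm-space.

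At this critical scale, limits have been found one family at a time:

- spheres and projective spaces, by Shioya [S2] and Kazukawa [K];
- Stiefel manifolds of $k$-frames in $n$-space with $k$ small, for instance $k=o(n^{1/3})$, and related Grassmann and flag manifolds, by Shioya and Takatsu [ST];
- the groups $SO(n)$, $\mathrm{Spin}(n)$, $SU(n)$ and $Sp(n)$, very recently, by Cacciatori, Shioya, Ursino and Yokota [CSUY].

In each case the limit is, up to scale, $\Gamma_1^\infty$ or an explicit quotient of it. To my knowledge there was no structure theorem for arbitrary sequences of groups, even on spheres, and the limit of the Grassmannians of $n$-planes in $2n$-space was unknown.

### New results

Let $K$ be a compact metrizable group, and suppose we are given:

- compact symmetric spaces $N_1,N_2,\dots$ with $\mathrm{Ric}\ge1$ (points are allowed), each with a continuous isometric $K$-action;
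- an increasing union $W=\bigcup_m U_m$ of finite-dimensional orthogonal representations of $K$;
- an invariant symmetric form $\Sigma$ on $W$ with $0<\Sigma(w,w)\le|w|^2$ for $w\neq0$.

Give $U_m$ the centered Gaussian measure with covariance $\Sigma|_{U_m}$. Define, as an increasing limit,
$$\Big(\prod_a N_a\times W\Big)\Big/K:=\lim_{m\to\infty}(N_1\times\dots\times N_m\times U_m)/K. \tag{1}$$

**Theorem A.** *Consider all orbit spaces $M/H$, where $M$ is a compact symmetric space with $\mathrm{Ric}\ge1$ and $H\subset\mathrm{Isom}(M)$ is a closed subgroup. The closure of this class in $\Pi$ is exactly the set of pyramids* (1).

For irreducible spaces, the variances are quantized.

**Theorem B.** *Let $M_n$ be compact symmetric spaces with irreducible universal covers and $\mathrm{Ric}=1$, or compact simple Lie groups with bi-invariant metrics and $\mathrm{Ric}=\frac12$. Suppose $\dim M_n\to\infty$, and let $H_n\subset \mathrm{Isom}(M_n)$ be arbitrary closed subgroups. Every limit point of $M_n/H_n$ has the form*
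$$\big(\Gamma^{m_1}_{1}\times\Gamma^{m_2}_{1/2}\times\Gamma^{m_3}_{1/3}\times\cdots\big)\big/K,\qquad m_k\in\{0,1,\dots,\infty\},$$
*where $K$ is a compact group acting orthogonally on each factor.*

This covers all spherical space forms, and all normal homogeneous spaces and biquotients of simple groups. Every $\Gamma_1^m/K$ occurs (Section 5), and so does every variance $1/k$ (Corollary D). We do not determine which combinations of $K$ and $(m_k)$ occur.

Let $\mathcal E_\lambda$ denote the span of the real Laplace eigenfunctions with eigenvalue at most $\lambda$.

**Theorem C.** *Let $G_n$ be simply connected compact simple groups with bi-invariant metrics, $\mathrm{Ric}=\frac12$ and $\dim G_n\to\infty$. Let $H_n\subset\mathrm{Isom}(G_n)$ be closed subgroups satisfying:*

$(*)$ *for all $d,\lambda$ and all large $n$, every $H_n$-invariant subspace of $\mathcal E_\lambda(G_n)$ of dimension at most $d$ is fixed pointwise.*

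*Suppose that, for each $k\ge 0$, the number of eigenvalues in $[k-\frac12,k+\frac12)$ of the Laplacian on $H_n$-invariant functions, counted with multiplicity, tends to $d_k\le\infty$. Then*
$$G_n/H_n\to\prod_{k\ge1}\Gamma^{m_k}_{1/k},\qquad\text{where}\qquad\sum_{k\ge0}d_kt^k=\prod_{k\ge1}(1-t^k)^{-m_k}.$$
*If there is a first index $k_0$ with $d_{k_0}=\infty$, the identity is read modulo $t^{k_0}$, and we put $m_{k_0}=\infty$ and $m_k=0$ for $k>k_0$.*

Trivial $H_n$ gives the Riemannian limit theorem of [CSUY] for the simply connected groups.

**Corollary D.**

1. *Simply connected irreducible compact symmetric spaces $M_n$ with $\mathrm{Ric}=1$ and rank tending to infinity converge to $\Gamma^\infty_{1/2}$. For $0<v<1$ and $t>0$,*
$$\inf\{\mathrm{vol}(\Omega_t):\Omega\subset M_n,\ \mathrm{vol}(\Omega)\ge v\}\longrightarrow\Phi\big(\Phi^{-1}(v)+\sqrt2\,t\big).$$
*Here $\Omega_t$ is the $t$-neighborhood of $\Omega$ and $\Phi$ is the standard normal distribution function.*
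2. *The space of conjugacy classes of $SU(n)$, with $\mathrm{Ric}_{SU(n)}=\frac12$, converges to $\prod_{k\ge1}\Gamma^2_{1/k}$.*
3. *Let the symmetric group $\mathfrak S_n$ permute the coordinates on the sphere $S^{n-2}\subset\{\sum x_i=0\}$ with $\mathrm{Ric}=1$. Then $S^{n-2}/\mathfrak S_n\to\prod_{k\ge3}\Gamma^1_{1/k}$. This limit is not $\Gamma_1^\infty/K$ for any compact group $K$ acting orthogonally.*

In part 1, the curvature bound alone gives a lower bound with $t$ in place of $\sqrt2\,t$ [BGL]. Part 2 is a geometric form of the central limit theorem of Diaconis and Shahshahani [DiS]. Part 3 shows that limits of sphere quotients need not look like the previously known examples.

### Method and credit

We lift the problem to a compact Lie group and take an ultraproduct of its low-frequency functions. The key estimate, Proposition 4, concerns functions that are uncorrelated with products of lower-frequency functions. The gradient of such a function has nearly constant length, so the function becomes a Euclidean coordinate in the limit. These coordinates, together with the factors of bounded dimension, generate all functions. Invariant functions involve only coordinates spanning finite-dimensional representations, and this produces the compact group $K$.

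For Gaussian polynomials without group actions, decompositions into asymptotically Gaussian pieces go back to [NP, DeS, HMP]. See also [A], and [Jo] for a formulation using primitive elements of a limit Hilbert space. Lemma 2 is a version of Weingarten asymptotics [CŚ]; a closely related comparison is combined with heat regularization in [CSUY]. Lemma 3 uses the replacement method of [MOO], and Lemma 1(ii) uses an idea from [ABT].

## 2. Preliminaries

Let $\mathcal M_\ell(X)$ be the set of joint laws of $\ell$-tuples of 1-Lipschitz functions $X\to[-\ell,\ell]$. It is compact in the Prokhorov metric. We use the following description of the topology of $\Pi$ ([S2, §3], [OS, Lemma 3.6]):

> The map $X\mapsto(\mathcal M_\ell(X))_{\ell\ge1}$ extends to a topological embedding of $\Pi$, where each coordinate carries the Hausdorff metric.

Convergence in the box distance implies convergence in $\Pi$. For compact $H$, the 1-Lipschitz functions on $X/H$ are the invariant 1-Lipschitz functions on $X$.

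Call $Z=N\times U$ *admissible* if $N$ is a closed manifold with $\mathrm{Ric}\ge\frac12$ and $U$ is a Euclidean space with a nondegenerate centered Gaussian measure of covariance at most $2$. Let $L\le0$ be its weighted Laplacian, so that
$$2\,\nabla f\cdot\nabla g=L(fg)-fLg-gLf.$$
We call the eigenvalues of $-L$ *energies* and define $\mathcal E_\lambda$ as above. We write $\mathbb E$ for the integral and $\|\cdot\|$ for the $L^2$ norm.

Admissible spaces satisfy $CD(\frac12,\infty)$. Hence the following hold [BGL, Chapters 3–5]:

- nonzero energies are at least $\frac12$;
- $\|f\|_{q}\le C(q,\lambda)\|f\|$ for $f\in\mathcal E_\lambda$ and $q<\infty$ (hypercontractivity);
- $|\nabla e^{tL}f|\le e^{tL}|\nabla f|$;
- $(e^{tL}w)(z)^2\le e^{d(x,z)^2/(2t)}\,(e^{tL}w^2)(x)$ for $w\ge0$ (Wang's Harnack inequality).

Put $\mathrm{ex}(f)=\|(|\nabla f|-1)_+\|$. *Truncation* means composition with the nearest-point map $\mathbb R\to[-\ell,\ell]$.

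**Lemma 1.** *Let a compact group act on an admissible space by measure-preserving isometries. The constants below depend on neither the space nor the group.*

(i) *For every $\varepsilon>0$ there is $\Lambda$ such that, for each invariant 1-Lipschitz $f$, some invariant $u\in\mathcal E_\Lambda$ satisfies $\|f-u\|\le\varepsilon$ and $\mathrm{ex}(u)\le\varepsilon$.*

(ii) *For all $\ell,\eta>0$ there is $\varepsilon>0$ with the following property. If $u\in\bigcup_\Lambda\mathcal E_\Lambda$ is invariant and $\mathrm{ex}(u)\le\varepsilon$, then the truncation of $u$ is within $\eta$ in $L^2$ of an invariant 1-Lipschitz function with values in $[-\ell,\ell]$.*

*Proof.* (i) Let $u$ be the projection onto $\mathcal E_\Lambda$ of the 1-Lipschitz function $e^{tL}f$. The spectral theorem gives $\|f-u\|^2\le t+1/\Lambda$ and $\mathrm{ex}(u)\le\|\nabla(e^{tL}f-u)\|\le e^{-t\Lambda}$. Choose $t$ small and then $\Lambda$ large.

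(ii) Let $f$ be the truncation and $w=(|\nabla f|-1)_+$. Since $\|w\|\le\varepsilon$, the invariant set $\Omega=\{e^{tL}w^2\le\varepsilon\}$ has measure at least $1-\varepsilon$. Within distance $2\ell$ of $\Omega$, the Harnack inequality gives
$$|\nabla e^{tL}f|\le1+e^{tL}w\le1+\delta,\qquad\delta=\sqrt\varepsilon\,e^{\ell^2/t}.$$
So $g=e^{tL}f/(1+\delta)$ is 1-Lipschitz on $\Omega$. For points at distance at most $2\ell$, integrate along a minimizing geodesic; for other pairs, use $|g|\le\ell$.

The truncation of $\inf_{y\in\Omega}(g(y)+d(\cdot,y))$ is invariant, 1-Lipschitz, and equal to $g$ on $\Omega$. Its $L^2$ distance from $f$ is at most $\sqrt t(1+\varepsilon)+\ell\delta+2\ell\sqrt\varepsilon$. Choose $t$ small and then $\varepsilon$ small. ∎

We also use standard facts about Wiener chaos [Ja]. Let $V$ be a Euclidean space with the standard Gaussian measure. For $T\in\mathrm{Sym}^kV$, let $I_k(T)$ be the Hermite polynomial with leading term $\langle T,x^{\otimes k}\rangle$; nonsymmetric tensors are symmetrized first. Write $|T|$ for the Hilbert–Schmidt norm and $\otimes_c$ for contraction over $c$ slots. Then $\|I_k(T)\|^2=k!\,|T|^2$, $\partial_vI_k(T)=kI_{k-1}(T\otimes_1v)$, and
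$$I_a(\xi)I_b(\zeta)=\sum_{c=0}^{\min(a,b)}c!\binom ac\binom bc I_{a+b-2c}(\xi\otimes_c\zeta).\tag{2}$$

## 3. Low-frequency functions on compact groups

A *standard group* is a finite product $G=\prod_iG_i$ of simply connected compact simple groups. The metric on $G_i$ is $-1/(2s_i)$ times the Killing form, for a *scale* $s_i\ge1$. Thus $\mathrm{Ric}=s_i/2$ on $G_i$, and $G$ is admissible.

The space $\mathcal E_\lambda$ consists of the real matrix coefficients of representations whose Casimir operator is at most $\lambda$. Apply $|a+b|^2\le2|a|^2+2|b|^2$ to the Lie algebra action on a tensor product. This gives
$$\mathcal E_\lambda\cdot\mathcal E_\lambda\subset\mathcal E_{4\lambda}.\tag{3}$$

In this section $\Lambda\geq1$ is fixed. The constants $C$, $r_0$, and those in $O(\cdot)$ depend only on $\Lambda$.

**Lemma 2.** *Let $G$ be a simple standard group of scale $s$ and rank at least $r\ge r_0$. There are a Euclidean space $V$, mutually orthogonal $L$-invariant subspaces $\mathcal F_k\subset L^2(G)$ for $0\le k\le2\Lambda$, and a linear isometric embedding $J:\mathcal F=\bigoplus\mathcal F_k\to L^2(V)$ with $J1=1$, such that:*

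(a) *$\mathcal E_\Lambda\subset\mathcal F$, and the energies on $\mathcal F_k$ are $sk(1+O(1/r))$;*

(b) *$J\mathcal F_k\subset I_k(\mathrm{Sym}^kV)$, and $J\mathcal F$ is closed under directional derivatives;*

(c) *$|\mathbb E[fgh]-\mathbb E[Jf\,Jg\,Jh]|\le\frac Cr\|f\|\|g\|\|h\|$ for $f,g,h\in\mathcal F$.*

*Proof.* We may assume $s=1$ and that $G$ is $\mathrm{Spin}(n)$, $SU(n)$ or $Sp(n)$ with $n\ge r$. It acts on $E=\mathbb F^n$, where $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ respectively. Regard $E$ as a real Euclidean space, of dimension $\nu$.

*Step 1: Casimir values.* The adjoint representation has Casimir value $2$. Up to duality, the other values we need are as follows.

| $G$ | fundamental representations | (traceless) symmetric square |
|---|---|---|
| $\mathrm{Spin}(n)$ | $\wedge^j$, $j<n/2$: $\frac{j(n-j)}{n-2}$; spin: $\frac{n(n-1)}{8(n-2)}$ | $\frac{2n}{n-2}$ |
| $SU(n)$ | $\wedge^j$, $j\le n/2$: $\frac{j(n-j)(n+1)}{n^2}$ | $\frac{2(n-1)(n+2)}{n^2}$ |
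| $Sp(n)$ | $\wedge^j_0$, $j\le n$: $\frac{j(2n+2-j)}{2n+2}$ | $2$ |

The $j$-th exterior representation occurs in $E_{\mathbb C}^{\otimes j}$ and has value at least $j/2$. Spin representations have value at least $n/8$. The Casimir value $\langle\mu,\mu+2\rho\rangle$ is superadditive in the highest weight $\mu$. So for large $n$, the elements of $\mathcal E_\Lambda$ are polynomials of degree at most $2\Lambda$ in the matrix entries.

The table also shows that $E$ has value $c_E=1+O(1/n)$, and that every nontrivial constituent of $E\otimes E$ has value $2+O(1/n)$.

*Step 2: traceless tensors.* The invariants in $E\otimes E$ are spanned by the tensors $\beta_\iota$ of right multiplication by the standard basis units $\iota$ of $\mathbb F$. They are mutually orthogonal, with $|\beta_\iota|^2=\nu$.

Let $V=\mathrm{End}_{\mathbb F}(E)\subset E\otimes E$, and for $g\in G$ put $x=\sqrt n\,g\in V$. The $G\times G$-module $V$ is irreducible and $|x|^2=\dim V$. Hence $\mathbb E[x\otimes x]=\mathrm{Id}_V$.

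A tensor in $\mathrm{Sym}^kV$ has $k$ row slots and $k$ column slots, each a copy of $E$. Let $\mathcal T_k$ consist of the tensors killed by contracting any two row slots, or any two column slots, with any $\beta_\iota$. Put
$$\widehat T(g)=\langle T,x^{\otimes k}\rangle,\qquad\mathcal F_k=\{\widehat T:T\in\mathcal T_k\}.$$
The orthogonal complement of $\mathcal T_k$ in $\mathrm{Sym}^kV$ is spanned by projections of tensors having a factor $\beta_\iota$ in two such slots. Since $g\otimes g$ and its transpose fix $\beta_\iota$, these tensors give polynomials of degree $k-2$ on $G$. By induction, $\mathcal E_\Lambda\subset\sum_{k\le2\Lambda}\mathcal F_k$.

Left translation acts on the row slots and preserves $\mathcal T_k$. Its Casimir operator is $kc_E$ plus the sum, over pairs of row slots, of $\mathrm{Cas}_{E\otimes E}-2c_E$. Each summand is $O(1/n)$ on $\mathcal T_k$ by Step 1. This proves (a). The $\mathcal F_k$ are orthogonal because their spectra are disjoint.

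*Step 3: moments.* Let $m\le6\Lambda<n$. The operator $\mathbb E[g^{\otimes m}]$ is the orthogonal projection onto the invariants in $E^{\otimes m}$. By the first fundamental theorem of invariant theory [GW], these are spanned by products $\beta_\sigma$ of the $\beta_\iota$. Here $\sigma$ is a pairing of the $m$ slots, with a unit $\iota$ attached to each pair.

We have $\langle\beta_\sigma,\beta_\tau\rangle=\nu^{m/2}(\delta_{\sigma\tau}+O(1/n))$. Indeed, this inner product is a product of traces of orthogonal maps, one for each loop of $\sigma\cup\tau$. Different pairings give fewer than $m/2$ loops, and different units on the same pairing give zero. Inverting this Gram matrix, which has bounded size, yields
$$\mathbb E[x^{\otimes m}]=(n/\nu)^{m/2}\sum_{\sigma,\tau}\big(\delta_{\sigma\tau}+O(1/n)\big)\,\beta_\sigma\otimes\beta_\tau .$$
For $m=2$ there is no error term, so $\frac n\nu\sum_\iota\beta_\iota\otimes\beta_\iota=\mathrm{Id}_V$. The main term is therefore Wick's formula for a standard Gaussian vector in $V$.

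Pair this identity with $T_1\otimes T_2\otimes T_3$, where $T_a\in\mathcal T_{k_a}$. A term vanishes if $\sigma$ or $\tau$ joins two slots of the same $T_a$. Every other term is the trace of a product of three matrices with Hilbert–Schmidt norms $|T_a|$. Consequently
$$\mathbb E\prod_a\widehat T_a=\mathbb E\prod_aI_{k_a}(T_a)+O(1/n)\prod_a|T_a|.\tag{4}$$

Taking $T_3=1$ shows that $\widehat T\mapsto I_k(T)$ is well defined. By polar decomposition, it is within $O(1/n)$ of an isometry $J$ from $\mathcal F_k$ onto $I_k(\mathcal T_k)$. Now (c) follows from (4) and Gaussian hypercontractivity. Contraction with a vector maps $\mathcal T_k$ into $\mathcal T_{k-1}$, which gives (b). ∎

Now let $G=\prod G_i$ be any standard group, and fix $r\ge r_0$. We model each factor by a Gaussian space.

- If $\operatorname{rank}G_i\ge r$, take $V_i,\mathcal F^i,J_i$ from Lemma 2 and put $A_i=s_i\,\mathrm{Id}$.
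- Otherwise put $\mathcal F^i=\mathcal E_\Lambda(G_i)$ and let $V_i$ be its mean-zero part. Put $A_i=-L|_{V_i}$ and $J_i(c+v)=c+I_1(v)$.

Set $\mathcal F=\bigotimes\mathcal F^i\supset\mathcal E_\Lambda(G)$, $J=\bigotimes J_i$, $V=\bigoplus V_i$ and $A=\bigoplus A_i\ge\frac12$. The operator
$$L_A=\operatorname{tr}(A\nabla^2)-\langle Ax,\nabla\rangle$$
is the weighted Laplacian of $V$ for the metric $A^{-1}$, and this space is admissible. The image $J\mathcal F$ is stable under derivatives, chaos projections and $L_A$.

The operators $L$ and $L'=J^{-1}L_AJ$ have a common eigenbasis in $\mathcal F$, and corresponding eigenvalues differ by a factor $1+O(1/r)$. This holds on each factor, and therefore on the product.

Let $D_if$ be $f$ minus its average over $G_i$. The spectral gap of the factors gives
$$\sum_i\|D_if\|^2\le2\lambda\|f\|^2\qquad(f\in\mathcal E_\lambda).\tag{5}$$
Put $\tau_r(f)=\max\{\|D_if\|:\operatorname{rank}G_i<r\}$, with $\max\emptyset=0$.

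**Lemma 3.** *For $f,g,h\in\mathcal E_\Lambda(G)$,*
$$|\mathbb E[fgh]-\mathbb E[Jf\,Jg\,Jh]|\le C\big(\|f\|/r+\tau_r(f)\big)\|g\|\|h\|.$$

*Proof.* Apply the $J_i$ one at a time. Each preserves first and second moments. So, with the other variables fixed, step $i$ changes only the term $D_if\,D_ig\,D_ih$.

The change is at most $\varepsilon_i$ times the product of the three $L^2(G_i)$ norms. Here $\varepsilon_i=C/r$ if the rank is at least $r$, by Lemma 2(c). Otherwise $\varepsilon_i=C$, by hypercontractivity.

The intermediate product spaces are admissible, and our functions have energy at most $2\Lambda$ on them. Integrate over the other variables and use Hölder's inequality and hypercontractivity. The total change is at most $C\sum_i\varepsilon_i\|D_if\|\|D_ig\|\|D_ih\|$. Conclude by Cauchy–Schwarz and (5). ∎

For $\lambda\ge\frac12$, call $p\in\mathcal E_\lambda$ *$r$-primitive of level $\lambda$* if $\|p\|\le1$, $\tau_r(p)\le1/r$, and
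$$|\mathbb E[puv]|\le\|u\|\|v\|/r\qquad\text{for all }u,v\in\mathcal E_{\lambda-1/4}.$$

**Proposition 4.** *If $r\ge r_0$ and $p,q$ are $r$-primitive of levels at most $\Lambda$, then*
$$\|\nabla p\cdot\nabla q-\mathbb E[\nabla p\cdot\nabla q]\|\le C/r.$$

*Proof.* Discard the factors with $s_i>2\Lambda$, since $p$ and $q$ do not depend on them. Use the model above with $4\Lambda$ in place of $\Lambda$. Then $A\le4\Lambda$.

Write $Jp=\sum_{j\le C}I_j(T_j)$. Let $\theta_j$ be the largest operator norm of $T_j$ viewed as a matrix in $V^{\otimes a}\otimes V^{\otimes b}$, over $a+b=j$ with $a,b\ge1$. Put $\theta_0=\theta_1=0$. We first show by induction that $\theta_j\le C/r$.

Let $\lambda$ be the level of $p$. Each $I_j(T_j)$ lies in $J\mathcal F$ and has $L_A$-energy at most $\lambda+C/r$. A derivative lowers the maximal energy by at least $\frac12$. Thus, for large $r_0$,
$$\text{all derivatives of }I_j(T_j)\text{ of positive order lie in }J\mathcal E_{\lambda-1/4}.\tag{6}$$

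Suppose $\theta_j>0$. Choose unit singular vectors $\xi\in V^{\otimes a}$ and $\zeta\in V^{\otimes b}$, with $a\le b$, such that $\langle T_j,\xi\otimes\zeta\rangle=\theta_j$. Each is a multiple of the contraction of $T_j$ with the other. So they are symmetric, and (6) applies to $I_a(\xi)$ and $I_b(\zeta)$. Primitivity and Lemma 3 give
$$|\mathbb E[Jp\;I_a(\xi)I_b(\zeta)]|\le C/r.$$
Expand the product by (2).

- The term $c=0$ contributes $j!\,\theta_j$.
- For $0<c<a$, the matrix $\xi\otimes_c\zeta$ has trace norm at most $1$. The contribution is at most $C\theta_{j-2c}$ in absolute value.
- For $c=a$, the function $I_{b-a}(\xi\otimes_a\zeta)$ is a combination of derivatives of $I_b(\zeta)$, so it lies in $J\mathcal E_{\lambda-1/4}$. Since $J$ is isometric, primitivity with $v=1$ bounds the contribution by $C/r$.

This completes the induction. The same bounds hold for $Jq=\sum I_k(S_k)$.

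By (2), $\langle A\nabla Jp,\nabla Jq\rangle$ is a combination, with bounded coefficients, of the terms $I_{j+k-2c}(T_j\otimes_cAS_k)$ with $c\ge1$. Here $A$ acts on one contracted slot. A nonconstant term has $c<j$ or $c<k$, so it has norm at most $C/r$. Hence $\langle A\nabla Jp,\nabla Jq\rangle$ is within $C/r$ of a constant.

Finally, let $w\in\mathcal E_{4\Lambda}$ have mean zero and norm one. Then
$$2\,\mathbb E[w\,\nabla p\cdot\nabla q]=\mathbb E[pq\,Lw]-\mathbb E[pw\,Lq]-\mathbb E[qw\,Lp].$$
Replacing $L$ by $L'$ costs $O(1/r)$. Each term has $p$ or $q$ as a factor, so by Lemma 3 applying $J$ also costs $O(1/r)$. The result is $2\,\mathbb E[Jw\,\langle A\nabla Jp,\nabla Jq\rangle]=O(1/r)$. Since $\nabla p\cdot\nabla q\in\mathcal E_{4\Lambda}$ by (3), the proposition follows. ∎

## 4. The limit of a sequence of orbit spaces

Let $G_n$ be standard groups and $H_n\subset\mathrm{Isom}(G_n)$ closed subgroups. Fix a nonprincipal ultrafilter $\omega$. In this section, limits in $n$ and the phrase "almost every $n$" refer to $\omega$.

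### The limit algebra

Let $\mathcal A_\lambda$ be the Hilbert space of $L^2$-bounded sequences $f_n\in\mathcal E_\lambda(G_n)$, modulo those with $\lim\|f_n\|=0$. By (3) and hypercontractivity, $\mathcal A=\bigcup\mathcal A_\lambda$ is an algebra. The operations $\mathbb E$, $L$ and $\nabla f\cdot\nabla g$ pass to $\mathcal A$, together with the chain rule and integration by parts.

Let $\mathcal H$ be the completion of $\mathcal A$. The operator $L$ is bounded and self-adjoint on each $\mathcal A_\lambda$, so it has a self-adjoint closure on $\mathcal H$. The spectral subspace $\mathcal H_\lambda$ of $-L$ for $[0,\lambda]$ satisfies
$$\mathcal A_\lambda\subset\mathcal H_\lambda\subset\mathcal A_{\lambda'}\qquad(\lambda<\lambda').$$
On mean-zero elements, $-L\ge\frac12$.

The abstract group $\mathbf H=\prod_nH_n$ acts on $\mathcal A$, preserving all this structure. Every invariant $f\in\mathcal A$ has $H_n$-invariant representatives. Indeed, invariance under all sequences $(h_n)$ forces $\sup_{h\in H_n}\|hf_n-f_n\|\to0$, so we may average $f_n$ over $H_n$.

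### Bounded factors

A *bounded factor* is a sequence of simple factors of the $G_n$ with bounded rank and scale, up to agreement for almost every $n$. Let $\mathbf I$ be the set of bounded factors. For $i\in\mathbf I$, identify almost all terms with one simple group $G_i$, and give it the limiting scale.

For finite $S\subset\mathbf I$, put $G_S=\prod_{i\in S}G_i$. The algebra $R_S=\bigcup_\lambda\mathcal E_\lambda(G_S)$ embeds in $\mathcal A$, compatibly with $\mathbb E$ and $L$. The projections $D_i$ for $i\in\mathbf I$ act on $\mathcal H$, and (5) holds on $\mathcal A_\lambda$.

By de Rham's theorem, an isometry of $G_n$ is a product of isometries between its factors. Hence $\mathbf H$ permutes $\mathbf I$. If $S$ is finite and invariant, then $\mathbf H$ acts isometrically on $G_S$, by taking limits of these isometries.

### Primitive elements

For $\lambda\ge\frac12$, let $\mathrm{Prim}_\lambda$ consist of the $p\in\mathcal A_\lambda$ such that
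$$D_ip=0\quad(i\in\mathbf I),\qquad\mathbb E[puv]=0\quad(u,v\in\mathcal A_{\lambda-1/4}).$$
If $\|p\|<1$, then for each $r$ the representatives $p_n$ are $r$-primitive for almost every $n$. Otherwise a sequence of offending factors, or of offending unit vectors $u_n,v_n$, would contradict the definition. Here we use that $p_n$ depends only on factors of scale at most $2\lambda$.

The heat operator on $G_n$ is an average of translations, and translations preserve $\mathcal E_{\lambda-1/4}$. So the heat operator does not increase the supremum of $|\mathbb E[p_nuv]|$ over unit $u,v\in\mathcal E_{\lambda-1/4}$. It also commutes with the $D_i$. Therefore $e^{tL}$ preserves $\mathrm{Prim}_\lambda$.

Let $\overline P$ be the closed span of all the $\mathrm{Prim}_\lambda$, and put $P=\overline P\cap\mathcal A$. The space $\overline P$ is $\mathbf H$-invariant, reduces $L$, is orthogonal to $1$, and is killed by every $D_i$. Both $L$ and $L^{-1}$ preserve $P$.

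**Proposition 5.**

(a) *For $p,q\in P$, the element $\nabla p\cdot\nabla q$ is the constant $-\mathbb E[pLq]$. For $f\in R_S$ we have $\nabla p\cdot\nabla f=0$.*

(b) *The elements of $P$ have the joint moments of a centered Gaussian family independent of the bounded factors.*

(c) *The algebra $\mathcal B$ generated by $P$ and all the $R_S$ is dense in $\mathcal H$.*

*Proof.* (a) On the algebraic span of the $\mathrm{Prim}_\lambda$, constancy follows from Proposition 4. It extends to $P$ because, for mean-zero $w\in\mathcal A$, the expression
$$\mathbb E[w\,\nabla p\cdot\nabla q]=-\mathbb E[p(\nabla w\cdot\nabla q+wLq)]$$
is $L^2$-continuous in $p$, and by symmetry in $q$.

Since $D_ip=0$ for $i\in S$, we can represent $p$ by functions that do not depend on the factors in $S$. This gives the second assertion, and also the independence in (b).

(b) Let $p_1,\dots,p_d\in P$ and let $\phi$ be a polynomial. By (a),
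$$\mathbb E[p_1\phi(p)]=\mathbb E[\nabla(-L^{-1}p_1)\cdot\nabla(\phi(p))]=\sum_j\mathbb E[p_1p_j]\,\mathbb E[\partial_j\phi(p)].$$
This is the recursion for Gaussian moments.

(c) By (a), $L$ preserves $\mathcal B$. The power series for $e^{tL}$ converges on $\mathcal A$, so $\overline{\mathcal B}$ reduces $L$.

Suppose $\mathcal B^\perp\ne0$. Let $\lambda_0\ge\frac12$ be the bottom of the spectrum of $-L$ on it. Put $\lambda=\lambda_0+\frac18$ and choose $0\ne f\in\mathcal B^\perp\cap\mathcal A_\lambda$. By the choice of $\lambda_0$, we have $\mathcal A_{\lambda-1/4}\subset\overline{\mathcal B}$.

We claim that $\mathbb E[fuv]=0$ for all $u,v\in\mathcal A\cap\overline{\mathcal B}$. For $b\in\mathcal B$, the element $fb$ is orthogonal to $\mathcal B$, hence to $u$. So $fu$ is orthogonal to $\mathcal B$, hence to $v$.

For $i\in\mathbf I$, expand $f$ in eigenfunctions of $G_i$. This gives a finite sum $D_if=\sum u_av_a$ with $u_a\in R_{\{i\}}$ and $v_a\in\mathcal A_{\lambda-1/2}$. By the claim, $\|D_if\|^2=\mathbb E[fD_if]=0$.

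Thus $f\in\mathrm{Prim}_\lambda\subset\mathcal B$, a contradiction. ∎

### Finite-dimensional quotients

A *block* is a pair $(S,U)$, where $S\subset\mathbf I$ is a finite invariant set and $U\subset P$ is a finite-dimensional invariant subspace. Blocks are directed by inclusion.

Give $U$ the inner product $\nabla p\cdot\nabla q$ and the Gaussian measure with covariance form $\mathbb E[pq]$. By the spectral gap, $Z=G_S\times U$ is admissible. Let $K_Z$ be the closure of the image of $\mathbf H$ in $\mathrm{Isom}(G_S)\times O(U)$. The quotients $Z/K_Z$ are $\prec$-increasing in the block.

The algebra $\bigcup_\Lambda\mathcal E_\Lambda(Z)$ is generated by $R_S$ and the linear functions $\langle p,\cdot\rangle$ on $U$. Sending $\langle p,\cdot\rangle$ to $p$ defines an equivariant algebra homomorphism
$$\Psi:\bigcup_\Lambda\mathcal E_\Lambda(Z)\to\mathcal A.$$
By Proposition 5, it preserves $\mathbb E$ and $\nabla f\cdot\nabla g$. In particular it is injective.

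**Lemma 6.** *Every invariant $f\in\mathcal A$ is a limit of elements $\Psi\phi$, with $\phi$ a $K_Z$-invariant function on a block. The convergence holds in the Sobolev norm $(\|f\|^2+\mathbb E|\nabla f|^2)^{1/2}$.*

*Proof.* By Proposition 5, Wick products give an equivariant isometry [Ja, Theorem 4.1]
$$\mathcal H\cong\mathcal R\otimes\bigoplus_{k\ge0}\mathrm{Sym}^k\overline P,\qquad\mathcal R=L^2\Big(\prod_{i\in\mathbf I}G_i\Big).$$
By Proposition 5(a) and the chain rule, $L$ acts as the sum of its actions on the tensor factors. Put $\mathcal R_\lambda=\mathcal R\cap\mathcal H_\lambda$ and $P_\lambda=\overline P\cap\mathcal H_\lambda\subset P$. If $f\in\mathcal A_\lambda$, then
$$f=\sum_kf_k\in\mathcal H':=\mathcal R_\lambda\otimes\bigoplus_{k\le2\lambda}\mathrm{Sym}^kP_\lambda .$$
The operator $L$ is bounded on $\mathcal H'$, and each $f_k$ is invariant.

For $k\ge1$, regard $f_k$ as a Hilbert–Schmidt operator $\Theta:\mathcal R\otimes P_\lambda^{\otimes(k-1)}\to P_\lambda$. The compact operator $\Theta\Theta^*$ commutes with $\mathbf H$. Its eigenspaces for nonzero eigenvalues are finite-dimensional and invariant, and their closed span contains the range of $\Theta$. By symmetry, all $k$ slots of $f_k$ lie in this closed span.

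Next, $\|D_if\|$ is constant along each orbit in $\mathbf I$. By (5), it vanishes on infinite orbits.

It follows that $f$ is the $L^2$ limit of its orthogonal projections onto $L^2(G_S)\otimes\bigoplus_k\mathrm{Sym}^kU$, over blocks with $U\subset P_\lambda$. These projections are invariant, lie in $\mathcal H'$, and belong to the image of $\Psi$. Since $L$ is bounded on $\mathcal H'$, they converge in the Sobolev norm. ∎

**Proposition 7.** *For every $\ell$,*
$$\lim_\omega\mathcal M_\ell(G_n/H_n)=\overline{\bigcup_{\text{blocks}}\mathcal M_\ell(Z/K_Z)}.$$

*Proof.* Let $\phi_1,\dots,\phi_\ell\in\bigcup_\Lambda\mathcal E_\Lambda(Z)$ be invariant, and let $\phi_{a,n}$ be invariant representatives of $\Psi\phi_a$. Then
$$\mathrm{law}\big((\phi_{a,n})_a\big)\to\mathrm{law}\big((\phi_a)_a\big),\qquad\mathrm{ex}(\phi_{a,n})\to\mathrm{ex}(\phi_a).\tag{7}$$
To see this, note that representatives of the generators converge jointly in law, since the measure on $Z$ is determined by its moments. Up to $o(1)$ in $L^2$, both $\phi_{a,n}$ and $|\nabla\phi_{a,n}|^2$ are fixed polynomials in these representatives. Hypercontractivity gives uniform integrability.

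Fix $\eta>0$. Choose $\varepsilon\le\eta$ so that Lemma 1(ii) applies when $\mathrm{ex}(u)\le2\varepsilon$. We compare laws in the $L^2$-Wasserstein distance, which induces the Prokhorov topology on a cube.

*The inclusion $\subset$.* Take invariant 1-Lipschitz functions $f_{a,n}:G_n\to[-\ell,\ell]$ for $a\le\ell$. Lemma 1(i) gives invariant elements $u_a=(u_{a,n})\in\mathcal A$ with $\|u_{a,n}-f_{a,n}\|\le\varepsilon$ and $\mathrm{ex}(u_{a,n})\le\varepsilon$.

Lemma 6 gives invariant $\phi_a$ on a common block, with $\Psi\phi_a$ within $\varepsilon$ of $u_a$ in the Sobolev norm. By (7), $\mathrm{ex}(\phi_a)\le2\varepsilon$. Apply Lemma 1(ii) on $Z$. Together with (7), it shows that the limit law of $(f_{a,n})_a$ is within $3\sqrt\ell\,\eta$ of $\mathcal M_\ell(Z/K_Z)$.

*The inclusion $\supset$.* Take invariant 1-Lipschitz functions $f_a:Z\to[-\ell,\ell]$, and approximate them by $\phi_a$ using Lemma 1(i). By (7), $\mathrm{ex}(\phi_{a,n})\le2\varepsilon$ for almost every $n$. Apply Lemma 1(ii) on $G_n$. This gives elements of $\mathcal M_\ell(G_n/H_n)$ whose limit is within $2\sqrt\ell\,\eta$ of the law of $(f_a)_a$.

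Let $\eta\to0$ in both cases. ∎

By separability, there is an increasing sequence of blocks $(S_m,U_m)$ that gives the same closure for every $\ell$. Enlarging these blocks preserves this property. Let $K$ be the closure of the image of $\mathbf H$ in the product of their groups $K_Z$. It is compact and metrizable, and
$$\lim_\omega G_n/H_n=\lim_{m\to\infty}(G_{S_m}\times U_m)/K.\tag{8}$$

## 5. Proofs of the main results

### Lifting to a group

Let $M$ be a compact symmetric space with $\mathrm{Ric}\ge1$. Its universal cover is compact. Replacing $H$ by the group of all lifts, we may assume that $M$ is simply connected.

Then $M=\prod M_i$, with $M_i$ irreducible and $\mathrm{Ric}=\kappa_i\ge1$ on $M_i$. Each $M_i$ is a Riemannian quotient $G_i/Q_i$ of a simple standard group [He]:

- If $M_i$ is a group, take $Q_i=1$ and $s_i=2\kappa_i$.
- Otherwise let $G_i$ be the universal cover of $\mathrm{Isom}(M_i)^0$, and take $s_i=\kappa_i$. This uses that the Ricci tensor is $-\frac12$ times the Killing form.

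Every isometry of $M$ is covered by an isometry of $G=\prod G_i$. Indeed, it is a product of isometries $M_i\to M_j$. In the second case above, such a map is induced, up to translation, by an isomorphism $G_i\to G_j$.

Let $\widetilde H$ be the group of all isometries of $G$ that cover elements of $H$. It is closed and contains the right translations by $Q=\prod Q_i$. Hence $G/\widetilde H=M/H$.

### Proof of Theorem A

Let $M_n/H_n$ converge, and apply Section 4 to the lifts. A simple group has finitely many symmetric pairs up to isomorphism. So each bounded factor can be identified with a fixed pair $(G_i,Q_i)$.

On a block, $K$ permutes the cosets of $Q_S=\prod_{i\in S}Q_i$. It contains the right translations by $Q_S$, and these act trivially on $U$ because $D_iU=0$. Thus
$$(G_S\times U)/K=(M_S\times U)/K,\qquad M_S=G_S/Q_S,$$
and $M_S$ is symmetric with $\mathrm{Ric}\ge1$. Put $N_m=M_{S_m\setminus S_{m-1}}$, with $S_0=\emptyset$. Then (8) has the form (1), provided that the covariance is at most $1$.

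Spectral projections preserve $P$ and commute with $\mathbf H$. So for the covariance bound it suffices to show that, for $\lambda<1$, every finite-dimensional invariant subspace $U\subset P\cap\mathcal A_\lambda$ is zero.

Let $p\in U$ have mean-zero representatives $p_n\in\mathcal E_\lambda$. Dependence on two factors at once costs energy at least $1$. Hence $p_n=\sum_iD_ip_n$, and each summand is a function of one factor. Its average over $Q_i$ vanishes, because $M_i$ has spectral gap at least $1$.

By Lemma 2(a) and the spectral gap, only factors of bounded rank and scale contribute to this sum. Since $D_ip=0$ for all $i\in\mathbf I$, we get $\max_i\|D_ip_n\|\to0$.

Let $q\in U$, with representatives of the same kind, and let $h$ be Haar-distributed in $Q$. Then $\langle hp_n,q_n\rangle$ is a sum of independent centered terms, so
$$\mathbb E_h\langle hp_n,q_n\rangle^2\le\max_i\|D_ip_n\|^2\,\|q_n\|^2\to0.$$
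Summing over a basis of $U$, we find $h\in\mathbf H$ with $hp\perp U$. Since $hp\in U$, we conclude that $p=0$.

For the converse, it suffices to approximate a finite stage $(N\times U)/K$ of (1). Decompose $U=\bigoplus U_v$ into eigenspaces of the covariance, with eigenvalues $v\le1$. Let $S_v\subset U_v\oplus\mathbb R^n$ be the sphere of radius $\sqrt{v(\dim S_v-1)}$. It has $\mathrm{Ric}=1/v\ge1$.

Projection identifies $S_v/O(n)$ with a ball in $U_v$, equivariantly for $K$. As $n\to\infty$, its metric converges locally uniformly to the Euclidean metric. Its measure converges in total variation to the Gaussian measure of variance $v$. Therefore
$$\Big(N\times\prod_vS_v\Big)\Big/\Big(K\times\prod_vO(n)\Big)\longrightarrow(N\times U)/K$$
in the box distance. ∎

When $N$ is a point and the covariance is $\mathrm{Id}$, this construction uses a single sphere with $\mathrm{Ric}=1$. So every $\Gamma^m_1/K$ occurs in Theorem B.

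### Proof of Theorem B

Pass to a convergent subsequence and lift. The groups $G_n$ are simple, their ranks tend to infinity, and their scales are $1$ or $2$. So $\mathbf I=\emptyset$.

By Lemma 2(a), the spectrum of $-L$ on $\mathcal H$ consists of integers. Enlarge each $U_m$ to the sum of its finitely many spectral components. On the component of energy $k$, Proposition 5(a) gives $\nabla p\cdot\nabla q=k\,\mathbb E[pq]$, so the variance is $1/k$. Different components are orthogonal for both forms, and $K$ preserves each of them. Now apply (8). ∎

### Proof of Theorem C

Fix $\omega$, and let $U\subset\mathcal A_\lambda$ be finite-dimensional and invariant. Let $\pi_n$ be the orthogonal projection of $\mathcal E_\lambda(G_n)$ onto the span of representatives of a basis of $U$. Invariance gives $\sup_{h\in H_n}\|h\pi_nh^{-1}-\pi_n\|_{\mathrm{op}}\to0$.

Average $h\pi_nh^{-1}$ over $H_n$ and take the spectral projection for $(\frac12,\infty)$. This is an invariant projection within $o(1)$ of $\pi_n$, so it has the same rank. By $(*)$, its range is fixed pointwise. Thus $\mathbf H$ acts trivially on every block.

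Let $W_k$ be the space of invariant elements of $P$ of energy $k$. By Lemma 6, the invariant part of $\mathcal H$ is the symmetric Fock space over $\bigoplus_kW_k$. Its subspace of energy $k$ has dimension $d_k$, because invariant elements have invariant representatives. Comparing graded dimensions gives $\dim W_k=m_k$ for all $k$, or for $k\le k_0$ when $k_0$ exists. Here all infinite dimensions are written $\infty$.

If $k_0$ exists, the spaces $W_k$ with $k>k_0$ do not change the union in Proposition 7. This is because $\Gamma^1_{1/k}\prec\Gamma^1_{1/k_0}$ and $W_{k_0}$ is infinite-dimensional.

The $\omega$-limit is therefore the stated product. It does not depend on $\omega$, so the whole sequence converges. ∎

### Proof of Corollary D

**Part 1.** For groups, apply Theorem C with $H_n$ trivial. Then $d_1=\infty$, and rescaling from $\mathrm{Ric}=\frac12$ to $\mathrm{Ric}=1$ gives $\Gamma^\infty_{1/2}$.

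Otherwise $M_n=G/Q$ with $G$ classical of scale $1$ and $Q$ connected. By Cartan's classification [He], $Q$ acts on $E$ as one of
$$SO(a)\times SO(b),\quad S(U(a)\times U(b)),\quad Sp(a)\times Sp(b),\quad SO(a),\quad Sp(a),\quad U(a),$$
where $a,b\to\infty$.

A representation of bounded dimension is eventually trivial on $[Q,Q]$. By the first fundamental theorem, a $[Q,Q]$-invariant tensor in $E^{\otimes k}$ is $Q$-invariant when $k<a,b$. Since $\mathcal E_\lambda(G)$ embeds in a sum of copies of the $E^{\otimes k}$ with $k\le2\lambda$, condition $(*)$ holds.

The space $\mathcal F_1$ is a sum of copies of $E$, and $Q$ fixes no nonzero vector of $E$. So $d_1=0$.

In each case $Q$ commutes with an endomorphism of $E$ that does not commute with $G$: a projection, or a real, complex or quaternionic structure. Hence $Q$ fixes a nonzero vector in a nontrivial constituent of $E\otimes E$. This constituent occurs in $L^2(G/Q)$. Its Casimir value is $2+o(1)$ and its dimension tends to infinity, so $d_2=\infty$. Theorem C gives the limit $\Gamma^\infty_{1/2}$.

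For the isoperimetric statement, let $\mathrm{vol}(\Omega)\ge v$ and $f=\min(d(\cdot,\Omega),t)$. The law of $f$ is within Prokhorov distance $\varepsilon_n$ of the law of a 1-Lipschitz function on some $\Gamma^m_{1/2}$, where $\varepsilon_n\to0$ uniformly in $\Omega$. Apply the Gaussian isoperimetric inequality to the sublevel sets of that function. This gives
$$\mathrm{vol}(f<t)\ge\Phi\big(\Phi^{-1}(v-\varepsilon_n)+\sqrt2\,(t-3\varepsilon_n)\big)-\varepsilon_n.$$
For the matching upper bound, take 1-Lipschitz functions on $M_n$ whose laws converge to that of a Gaussian coordinate truncated at a large level $\ell$. Their sublevel sets give the bound.

**Part 2.** Condition $(*)$ holds because nontrivial representations of $SU(n)$ have dimension at least $n$. The invariant eigenfunctions are spanned by characters. For large $n$, those of bounded energy are indexed by pairs of partitions $(\alpha,\beta)$, and have energy $|\alpha|+|\beta|+o(1)$. Hence $\sum d_kt^k=\prod_{k\ge1}(1-t^k)^{-2}$.

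**Part 3.** Lift to $\mathrm{Spin}(n-1)$. An invariant subspace of $\mathcal E_\lambda$ of bounded dimension is eventually fixed by $\mathrm{Spin}(n-2)$. It then consists of polynomials of bounded degree on the sphere. For large $n$, the alternating group also acts trivially on it. Nonzero alternating polynomials have degree at least $\binom n2$, so $\mathfrak S_n$ acts trivially. This proves $(*)$.

Spherical harmonics of degree $k$ have energy $k+o(1)$. The invariant polynomials on the hyperplane are freely generated in degrees $2,\dots,n$, and the quadratic generator is constant on the sphere. Hence $\sum d_kt^k=\prod_{k\ge3}(1-t^k)^{-1}$, which gives the limit.

By the Poincaré inequality, all 1-Lipschitz observables of this limit have variance at most $\frac13$. On the other hand, $\Gamma_1^\infty/K$ has the observable $|x|$, where $x$ is the component in an invariant subspace of finite dimension $d\ge1$. We have $\mathrm{Cov}(|x|,|x|^2)=\mathbb E|x|$ and $\mathrm{Var}(|x|^2)=2d$. The Cauchy–Schwarz inequality is strict here, so
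$$2d\,\mathrm{Var}|x|>(\mathbb E|x|)^2=d-\mathrm{Var}|x|.$$
Thus $\mathrm{Var}|x|>d/(2d+1)\ge\frac13$, and the variance still exceeds $\frac13$ after truncation at a large level. The two pyramids are therefore different. ∎

## References

[A] O. J. Assaad, *Weak limits of multiple Wiener integrals: representation, extraction, and realization*, arXiv:2608.12492.

[ABT] L. Ambrosio, E. Bruè, D. Trevisan, *Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and RCD(K,∞) spaces*, Adv. Math. 339 (2018).

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[CŚ] B. Collins, P. Śniady, *Integration with respect to the Haar measure on unitary, orthogonal and symplectic group*, Comm. Math. Phys. 264 (2006).

[CSUY] S. L. Cacciatori, T. Shioya, P. Ursino, S. Yokota, *Gaussian pyramid limits of high-dimensional classical groups*, arXiv:2612.03419.

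[DeS] A. De, R. Servedio, *Efficient deterministic approximate counting for low-degree polynomial threshold functions*, arXiv:1311.7178.

[DiS] P. Diaconis, M. Shahshahani, *On the eigenvalues of random matrices*, J. Appl. Probab. 31A (1994).

[G] M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*, Birkhäuser, 1999, Chapter 3½.

[GW] R. Goodman, N. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[HMP] R. Herry, D. Malicet, G. Poly, *Limit distributions for polynomials with independent and identically distributed entries*, arXiv:2412.06749.

[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[Jo] C. Jones, *Regularity lemma for Gaussian polynomials*, arXiv:2610.16180.

[K] D. Kazukawa, *Convergence of metric transformed spaces*, Israel J. Math. 252 (2022).

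[MOO] E. Mossel, R. O'Donnell, K. Oleszkiewicz, *Noise stability of functions with low influences: invariance and optimality*, Ann. of Math. 171 (2010).

[NP] D. Nualart, G. Peccati, *Central limit theorems for sequences of multiple stochastic integrals*, Ann. Probab. 33 (2005).

[NS] H. Nakajima, T. Shioya, *Convergence of group actions in metric measure geometry*, arXiv:2104.00187.

[OS] R. Ozawa, T. Shioya, *Limit formulas for metric measure invariants and phase transition property*, Math. Z. 280 (2015).

[S1] T. Shioya, *Metric Measure Geometry*, European Mathematical Society, 2016.

[S2] T. Shioya, *Metric measure limits of spheres and complex projective spaces*, arXiv:1402.0611.

[ST] T. Shioya, A. Takatsu, *High-dimensional metric-measure limit of Stiefel and flag manifolds*, Math. Z. 290 (2018); arXiv:1507.01063.
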